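\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ri}{\mathrm{Ri}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Instability of monotone stratified shear flows below the Miles--Howard threshold: An exact index criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An inviscid stratified shear flow is stable if its Richardson number is everywhere at least $1/4$. When this condition fails, the flow may or may not be stable. We give a necessary and sufficient condition for the spectral instability of analytic monotone channel flows with positive buoyancy frequency. Singular neutral modes are known to be the intersections of the eigenvalue curves of two self-adjoint problems, posed below and above the critical level. We attach an integer to each intersection and prove that the number of unstable eigenvalues at wavenumber $k$ is the sum of these integers over the intersections above $k^2$. We then determine which analytic monotone channel flows are stabilized by strong stratification, and show that the constant $1/4$ is optimal for every such velocity profile. We also prove that free shear layers with exponential tails and decaying Richardson number are always unstable. As an application, the instability of Hazel's model survives arbitrarily strong stratification if and only if the thickness ratio exceeds $2$.
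\end{abstract}

\section{Introduction}
Shear instability is a principal source of mixing in the ocean and the atmosphere. In the inviscid Boussinesq approximation, the normal modes of a parallel flow satisfy the Taylor--Goldstein equation (see \cite{DR}):
\begin{equation}\label{TG}
\begin{cases}
\phi''+\Big(\dfrac{N^2}{(U-c)^2}-\dfrac{U''}{U-c}\Big)\phi=k^2\phi,& y\in I:=(a,b),\\[2mm]
\phi(a)=\phi(b)=0,
\end{cases}
\end{equation}
where $U(y)$ is the velocity, $N(y)$ is the buoyancy frequency, $k>0$ is the wavenumber and $c$ is the complex phase speed. The local Richardson number is $\Ri:=N^2/(U')^2$. Miles \cite{M1} and Howard \cite{H1} proved that no mode grows if $\Ri\ge1/4$ everywhere. The converse is false, as Couette flow with constant $N$ shows.

For $N=0$, exact instability criteria for monotone flows go back to Rosenbluth and Simon \cite{RS}; see also \cite{BM,HMH,L}, and \cite{H3} for the number of unstable modes. These results use the fact that the marginal phase speeds are known in advance: they are the values of $U$ at its inflection points. Stratification removes this information.

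For stratified monotone flows, Miles \cite{M1,M2} showed that stability boundaries consist of singular neutral modes, each proportional to a single Frobenius solution at the critical level. Howard \cite{H2} gave a formal rule for perturbing such a mode, and Huppert \cite{Hu} found examples where the rule fails. The work closest to ours is that of Hirota and Morrison \cite{HM}. They located the neutral modes by matching the eigenvalues of Sturm--Liouville problems on the two sides of the critical level, deduced sufficient conditions for stability, and observed numerically that unstable modes occur between neutral ones. They also noted that a general criterion for smooth profiles seemed to be missing. Further stability results are in \cite{Ba,EN}, and particular unstable profiles are constructed in \cite{BCE}.

A related problem concerns strong stratification. Holmboe \cite{Ho} found a piecewise linear flow that stays unstable however large its density jump is. For the smooth model
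\begin{equation}\label{Hazel}
U=\tanh y,\qquad N^2=J\operatorname{sech}^2(Ry),\qquad y\in\mathbb R,
\end{equation}
Hazel \cite{Ha} conjectured that Holmboe's instability appears for $R>2$. Alexakis supported this by computation \cite{A1} and by formal matched asymptotics \cite{A2}. Related asymptotic and numerical studies include \cite{BaM,Ch}.

Three questions therefore arise. Which neutral modes produce instability? How many unstable modes are there at a given wavenumber? Which flows can be stabilized by increasing the stratification? We study them for analytic monotone profiles, in a channel and on the whole line.

\begin{definition}
A number $c$ with $\im c>0$ is an {\bf unstable eigenvalue} at wavenumber $k$ if \eqref{TG} has a nontrivial solution. The flow is {\bf unstable} if it has an unstable eigenvalue for some $k>0$, and {\bf stable} otherwise.
\end{definition}

Our results are as follows.
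\begin{enumerate}
\item {\bf Exact count and criterion} (Theorem \ref{th.count}). In a channel with $N^2>0$ there are finitely many singular neutral modes. Each has an integer index, which records how two self-adjoint eigenvalue curves cross. The number of unstable eigenvalues at a non-neutral wavenumber is the sum of the indices of the neutral modes with larger wavenumber. The flow is unstable if and only if some index is nonzero.
\item {\bf A converse of the Miles--Howard theorem} (Theorem \ref{th.conv}). Let $N^2=\tau(U')^2+J\beta$, where $\beta\ge0$, $\beta\not\equiv0$, vanishes at an interior point, so that $\min\Ri=\tau$. For all large $J$, the flow is unstable if and only if $\tau<1/4$.
\item {\bf Classification under strong stratification} (Theorem \ref{th.class}). A channel flow with $N^2=J\beta$ is either stable for all large $J$ or unstable for all large $J$. An explicit condition at the zeros of $\beta$ decides which.
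\item {\bf Holmboe instability of smooth layers} (Theorem \ref{th.free} and Corollary \ref{cor.Hazel}). A free shear layer with exponential tails is unstable if $\Ri$ and $\Ri'$ tend to zero at infinity. In particular, \eqref{Hazel} is unstable for every $J>0$ if and only if $R>2$.
\end{enumerate}

The main point is to regard the dispersion relation as a map of two real variables, the critical level and $k^2$, and to compute its local degree from the self-adjoint problems. This requires no transversality assumption and no expansion of $c(k)$.

Section 2 introduces the self-adjoint problems. Section 3 defines the index and proves the main theorems. Section 4 treats examples, and Section 5 discusses the scope of the results. An asymptotic estimate is proved in the Appendix.

\section{Preliminaries: the problems below and above the critical level}
\subsection{Hypotheses and the classical theorem}
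We always assume one of the following.
\begin{enumerate}
\item[$(H_1)$] (Channel) The interval $I$ is bounded, $U$ and $N^2$ are real-analytic on $[a,b]$, and $U'>0$, $N^2\ge0$ on $[a,b]$.
\item[$(H_2)$] (Free layer) $I=\mathbb R$, $U$ and $N^2$ are real-analytic, $U'>0$ and $N^2>0$. As $y\to\pm\infty$, we have $\Ri\to0$, $\Ri'\to0$ and $U''/U'\to\mp\gamma_\pm$, where $\gamma_\pm\in(0,\infty)$.
\end{enumerate}
Under $(H_2)$ the boundary conditions mean decay. In both cases $U$ has finite limits $U_a<U_b$ at the ends of $I$. The \emph{reflection}
\[
(U(y),N^2(y),c)\longmapsto(-U(-y),N^2(-y),-\bar c)
\]
preserves the hypotheses and stability, and exchanges the two ends.

\begin{theorem}[\cite{M1,H1}]\label{th.MH}
Every unstable eigenvalue lies in the closed disc with diameter $[U_a,U_b]$. If $\Ri\ge1/4$ on $I$, the flow is stable.
\end{theorem}

\subsection{Two families of Sturm--Liouville problems}
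The construction below follows \cite{M2,HM}, except that the exponent $s$ is treated as an independent parameter. Write $\la=k^2$ and $c=U(x)$, so that $x$ is the critical level, and put $W(y):=U(y)-U(x)$. Consider
\begin{equation}\label{feq}
f''+\frac{U'}{W}\big(2sf'+Gf\big)=\la f,\qquad
G:=U'\,\frac{\Ri(y)-\Ri(x)}{W}-(1-s)\frac{U''}{U'}.
\end{equation}
The substitution $\phi=W^sf$ turns \eqref{feq} into the equation in \eqref{TG}, with $N^2$ replaced by
\begin{equation}\label{shift}
N^2+\big(s(1-s)-\Ri(x)\big)(U')^2 .
\end{equation}
The relevant real parameters therefore form the curve
\[
\Gamma:=\{(x,s)\in I\times(0,1):\ s(1-s)=\Ri(x)\}.
\]
It has two sheets, $s>1/2$ and $s<1/2$, over the set where $0<\Ri<1/4$. They meet where $\Ri=1/4$.

The function $G$ is analytic across $y=x$, and the Frobenius exponents of \eqref{feq} there are $0$ and $1-2s$. Hence for $\re s>0$ there is a unique solution $f(y;x,s,\la)$ that is analytic at $y=x$ with value $1$. It is holomorphic in $(x,s,\la)$ for $x$ in a complex neighborhood of $I$, and of $[a,b]$ under $(H_1)$. Under $(H_1)$, define
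\[
A(x,s,\la):=f(a;x,s,\la),\qquad B(x,s,\la):=f(b;x,s,\la).
\]
Thus $A=1$ at $x=a$ and $B=1$ at $x=b$.

Under $(H_2)$, let $A$ and $B$ be the limits of $e^{-\sqrt\la|y|}f$ as $y\to-\infty$ and $y\to+\infty$, for $\la$ near $(0,\infty)$. The coefficients $U'/W$ and $U'G/W$ are integrable at infinity. So these limits exist locally uniformly, and a solution decays at an end exactly when its limit there vanishes. In both cases $A$ and $B$ are holomorphic and commute with complex conjugation.

For real $x\in I$ and $s\in(0,1)$, put $w:=|W|^{2s}$ and
\[
q^b[f]:=\int_x^b w\Big(\frac{U'G}{W}f^2-f'^2\Big)dy,\qquad f(b)=0,
\]
with no constraint at $x$. Define $q^a$ in the same way on $(a,x)$. Integration by parts gives
\begin{equation}\label{parts}
\int_x^b w\frac{U'}{W}f^2\,dy=-\frac1s\int_x^b wff'\,dy .
\end{equation}
If $(x,s)\in\Gamma$ and $f=|W|^{1-s}\chi$, the integrand of either form equals $N^2\chi^2-W^2\chi'^2-(1-s)(WU'\chi^2)'$. Therefore
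\begin{equation}\label{test}
q^b\big[|W|^{1-s}\chi\big]=\int_x^b(N^2\chi^2-W^2\chi'^2)\,dy
\end{equation}
for Lipschitz $\chi\in H^1$ vanishing at $b$, and likewise for $q^a$.

Since $G$ is bounded, \eqref{parts} shows that the potential term has relative form bound zero. Thus $q^b$ defines a self-adjoint operator in $L^2(w\,dy)$ that is bounded above, and its natural boundary condition at $x$ selects the analytic solution. We use the following standard facts of Sturm--Liouville theory \cite{Z}.
\begin{itemize}
\item Under $(H_1)$, the spectrum consists of eigenvalues $\la^b_1(x,s)>\la^b_2(x,s)>\cdots$. The number of them exceeding $\la$ is the number of zeros of $f(\cdot\,;x,s,\la)$ in $(x,b)$.
\item Under $(H_2)$, the essential spectrum is $(-\infty,0]$, and we use the same notation for the positive eigenvalues.
\item These eigenvalues are exactly the zeros of $B(x,s,\cdot)$, and the zeros are simple. Hence they are analytic in $(x,s)$. The first one is the maximum of $q^b[f]/\int wf^2$.
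\end{itemize}
The eigenvalues $\la^a_m(x,s)$ of $q^a$ are related to $A$ in the same way.

\begin{lemma}\label{le.AB}
Let $x\in I$ and $\la$ be real. The following statements hold for $A$, and also for $B$.
\begin{enumerate}
\item If $0<\re s<1$ and $s\ne1/2$, then $A(x,s,\la)$ and $A(x,1-s,\la)$ are not both zero. At $s=1/2$, $A$ and $\partial_sA$ are not both zero. Under $(H_1)$ this remains true at $x=a,b$.
\item If $s\in(0,1)\setminus\{1/2\}$ and $A(x,s,\la_0)=0$, then the $\la$-derivative of $A(x,s,\la)/A(x,1-s,\la)$ at $\la_0$ is nonzero and has the sign of $1-2s$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Put $\phi_s:=|W|^sf(\cdot\,;x,s,\la)$. By \eqref{shift}, $\phi_s$ and $\phi_{1-s}$ solve the same equation. At $s=1/2$, so do $\phi_s$ and $\partial_s\phi_s$. Their behavior at $x$ shows that each pair is linearly independent. The two solutions therefore cannot both satisfy the boundary condition. If the interval has length zero, the function in question equals $1$.

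2. By reflection it suffices to treat $B$. Let
\[
v(\la):=(U_b-U(x))^{2s-1}\frac{B(x,s,\la)}{B(x,1-s,\la)}.
\]
Then $\psi_\la:=\phi_s-v(\la)\phi_{1-s}$ satisfies the boundary condition at $b$, and $v(\la_0)=0$. Green's formula gives
\[
(\la-\la_0)\int_x^b\psi_\la\psi_{\la_0}\,dy=(1-2s)U'(x)v(\la).
\]
Divide by $\la-\la_0$ and let $\la\to\la_0$.
\end{proof}

\section{The index of a neutral mode and the instability criterion}
We first give a local analysis that is valid under both $(H_1)$ and $(H_2)$.

\medskip
{\bf Step 1 (Characteristic function).} Let $x$ be near a real point where $\Ri>0$, and let $c=U(x)$ satisfy $\im c>0$. Set
\[
\nu^2:=\tfrac14-\Ri(x),\qquad T:=\log\frac{U_a-c}{U_b-c},\quad -\pi<\im T<0,
\]
and write $A_\pm$, $B_\pm$, $f_\pm$ for the values at $s=\frac12\pm\nu$. Define
\begin{equation}\label{D}
D(x,\la):=\frac{e^{\nu T}A_+B_--e^{-\nu T}A_-B_+}{2\nu}.
\end{equation}
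Splitting $A_+B_-=E_0+\nu E_1$, with $E_0,E_1$ holomorphic in $(x,\nu^2,\la)$, we obtain
\begin{equation}\label{DE}
D=E_0\frac{\sinh\nu T}{\nu}+E_1\cosh\nu T .
\end{equation}
Thus $D$ is regular at $\nu=0$. It extends holomorphically to real $x\in I$ with $\Ri(x)>0$, where $\im T=-\pi$.

The solutions $W^{1/2\pm\nu}f_\pm$ of the equation in \eqref{TG} have Wronskian $2\nu U'(x)$. Imposing the two boundary conditions shows that $c$ is an unstable eigenvalue if and only if $D(x,k^2)=0$. For $\nu=0$ one uses the limit of the divided difference of the two solutions.

Under $(H_1)$, let $\Phi(c,\la)$ be the value at $b$ of the solution with $\phi(a)=0$, $\phi'(a)=1$. It is holomorphic for $\im c>0$, and the same computation gives
\begin{equation}\label{Phi}
\Phi(c,\la)=-\frac{(U_a-c)^{1/2}(U_b-c)^{1/2}}{U'(x)}\,D(x,\la).
\end{equation}
We denote by $\mathcal N(k)$ the number of unstable eigenvalues, counted as zeros of $\Phi(\cdot,k^2)$ with multiplicity.

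\medskip
{\bf Step 2 (Real zeros).} The next lemma is Miles' characterization \cite{M1} in the present notation.

\begin{lemma}\label{le.real}
Let $x\in I$ and $\la$ be real, with $\Ri(x)>0$. Then $D(x,\la)=0$ if and only if $A(x,s,\la)=B(x,s,\la)=0$ for some $s$ with $(x,s)\in\Gamma$. This $s$ is unique.
\end{lemma}
\begin{proof}
We use Lemma \ref{le.AB}(1) in each case. If $\nu\ne0$ is imaginary, then $A_-=\overline{A_+}\ne0$ and $B_-=\overline{B_+}\ne0$. Since $|e^{\nu T}|\ne1$, we have $D\ne0$.

If $0<\nu<1/2$, then $e^{i\pi\nu}$ and $e^{-i\pi\nu}$ are linearly independent over $\mathbb R$. So $D=0$ means $A_+B_-=A_-B_+=0$. This holds if and only if exactly one of the pairs $(A_+,B_+)$, $(A_-,B_-)$ vanishes.

If $\nu=0$, then $D=TAB+B\,\partial_sA-A\,\partial_sB$. When $D=0$, the imaginary part gives $AB=0$, and the real part then gives $A=B=0$. The converse is clear.
\end{proof}

{\bf Step 3 (Index).}
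\begin{definition}\label{def.ind}
A {\bf neutral mode} is a triple $P=(x_0,s_0,\la_0)$ with $(x_0,s_0)\in\Gamma$ and
\[
\la_0=\la^a_m(x_0,s_0)=\la^b_n(x_0,s_0)>0
\]
for some $m,n$. It is {\bf isolated} if $(x_0,s_0)$ is an isolated zero of $h:=\la^a_m-\la^b_n$ on $\Gamma$. In that case, for $x\ne x_0$ near $x_0$, put
\begin{equation}\label{sigma}
\sigma(x):=\frac12\sum_s\sgn\big((2s-1)h(x,s)\big),
\end{equation}
where the sum is over those $s$ near $s_0$ with $(x,s)\in\Gamma$. The {\bf index} of $P$ is
\[
\ind P:=\sigma(x_0+)-\sigma(x_0-).
\]
\end{definition}
On the sheet $s>1/2$, the index is $+1$ if $h$ changes from negative to positive as $x$ increases, $-1$ for the opposite change, and $0$ if the sign does not change. On the sheet $s<1/2$ the signs are reversed. The definition also covers the points where the sheets meet.

\begin{theorem}\label{th.local}
Suppose that $\Ri\not\equiv1/4$, and let $P=(x_0,s_0,\la_0)$ be an isolated neutral mode. Then the map $(x,\la)\mapsto D(x,\la)$ from $\mathbb R^2$ to $\mathbb C$ has local degree $\ind P$ at $(x_0,\la_0)$. If $\ind P\ne0$, there are unstable eigenvalues with $(c,k^2)$ arbitrarily close to $(U(x_0),\la_0)$.
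\end{theorem}
\begin{proof}
By Lemmas \ref{le.AB} and \ref{le.real}, $(x_0,\la_0)$ is an isolated real zero of $D$.

1. Suppose that $s_0\ne1/2$. Since $D$ is even in $\nu$, we may take $\nu=s-\frac12$, where $s=s(x)$ is the sheet through $s_0$. By Lemma \ref{le.AB}, the quotients $A_+/A_-$ and $B_+/B_-$ equal $\la-\la^a_m$ and $\la-\la^b_n$ times nonvanishing continuous functions of the same sign. Up to a nonvanishing real factor, $D$ therefore equals
\[
\alpha_1e^{-i\pi\nu}(\la-\la^a_m)-\alpha_2e^{i\pi\nu}(\la-\la^b_n),\qquad\alpha_1,\alpha_2>0.
\]
This expression vanishes only when $\la=\la^a_m=\la^b_n$, whatever the positive functions $\alpha_1,\alpha_2$ are. Deforming both to $1$, we arrive at
\[
-\big[h\cos\pi\nu+i(2\la-\la^a_m-\la^b_n)\sin\pi\nu\big].
\]
The change of variables $(x,\la)\mapsto(x,2\la-\la^a_m-\la^b_n)$ preserves orientation. Hence the degree is
\[
\tfrac12(\sgn\nu)\big[\sgn h\big]_{x_0-}^{x_0+}=\ind P.
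\]

2. Suppose that $s_0=1/2$. Choose $\rho>0$ small, and then $x_1<x_0<x_2$ close to $x_0$, with the following properties. The only zero of $\Ri-1/4$ in $[x_1,x_2]$ is $x_0$. On the part of $\Gamma$ over $[x_1,x_2]$, $h$ vanishes only at $(x_0,1/2)$, the eigenvalues $\la^a_m,\la^b_n$ lie within $\rho/2$ of $\la_0$, and no other eigenvalue lies within $2\rho$. Let $\mathcal R:=[x_1,x_2]\times[\la_0-\rho,\la_0+\rho]$.

Define $D_\ep$ by replacing $A(x,s,\la)$ with $A(x,s,\la-\ep)$ in \eqref{D}. For small $\ep>0$, $D_\ep$ and $D$ have the same degree on $\mathcal R$. Lemma \ref{le.real} and part 1 use only separate properties of $A$ and of $B$. They therefore apply to $D_\ep$, with $h+\ep$ in place of $h$. Let $\sigma_\ep$ be the corresponding sum \eqref{sigma} over both sheets.

Near $x_0$, $h+\ep$ is positive on $\Gamma$, so $D_\ep\ne0$ and $\sigma_\ep=0$ there. Elsewhere $h+\ep$ is analytic along each sheet and is nonzero over $x_1$ and $x_2$, so it has finitely many zeros. By part 1, the degree of $D_\ep$ is the sum of the jumps of $\sigma_\ep$. This sum is
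\[
\sigma_\ep(x_2)-\sigma_\ep(x_1)=\sigma(x_2)-\sigma(x_1)=\ind P.
\]

3. Let $\ind P\ne0$, and take any small rectangle around $(x_0,\la_0)$. For small $\eta>0$, the map $(x,\la)\mapsto D(x+i\eta,\la)$ also has nonzero degree on it, and hence has a zero. At that zero, $\la$ is real and positive and $\im U(x+i\eta)>0$.
\end{proof}

For later use, let $\Sigma(x)$ be the sum \eqref{sigma} for $h=\la^a_1-\la^b_1$, taken over \emph{all} $s$ with $(x,s)\in\Gamma$. Thus $\Sigma(x)=1$ means that $\la^a_1>\la^b_1$ on the sheet $s>1/2$ and $\la^a_1<\la^b_1$ on the sheet $s<1/2$.

\begin{corollary}\label{cor.sign}
Suppose that $0<\Ri\le1/4$ on $[x_1,x_2]\subset I$, and that on the part of $\Gamma$ over this interval $\la^a_1,\la^b_1$ exist and $\la^a_1>0$. Suppose that $\Sigma(x_2)=1$, and that either $\Sigma(x_1)=-1$ or $\Ri>1/4$ immediately to the left of $x_1$. Then some isolated neutral mode with critical level in $[x_1,x_2]$ has nonzero index, and the flow is unstable.
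\end{corollary}
\begin{proof}
The product $h(x,\frac12+\nu)h(x,\frac12-\nu)$ is even in $\nu$, so it is an analytic function of $x$ on $[x_1,x_2]$. It is nonzero at $x_2$. Hence $h$ has finitely many zeros on this part of $\Gamma$, and each gives an isolated neutral mode. Their indices add up to the total jump of $\Sigma$, which is $2$ in the first case and $1$ in the second. Now apply Theorem \ref{th.local}.
\end{proof}

\subsection{Analysis of the characteristic function in a channel}
In this subsection we assume $(H_1)$ and $N^2>0$ on $[a,b]$. In the spirit of \cite{M2}, we connect the flow to a stable one. We use the family $N^2+t(U')^2$, $t\in[0,1]$. Along it $G$, $A$ and $B$ do not change, and $t$ enters $D$ only through $\nu^2=\frac14-\Ri(x)-t$.

Fix a compact set $\mathcal S\subset\{0<\re s<1\}$, invariant under $s\mapsto1-s$, whose interior contains all roots of $s(1-s)=\Ri(x)+t$ for $x\in[a,b]$ and $t\in[0,1]$.

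\begin{lemma}\label{le.finite}
There is $\Lambda>0$ such that $A$ and $B$ have no common zero with $x\in[a,b]$, $s\in\mathcal S$ and $\la\ge\Lambda$. Moreover, the flow has finitely many neutral modes.
\end{lemma}
\begin{proof}
By reflection we may assume $x\ge(a+b)/2$. Write $\la=-\omega^2/(x-a)^2$. Lemma \ref{le.app}, with $\omega$ imaginary, shows that $A\ne0$ for large positive $\la$. This is the first assertion.

For a large integer $p$, the half-circle $|\omega|=\pi(p+\frac12\re s)$, $\re\omega\ge0$, has distance at least $1$ from the zeros of $\cos(\omega-\pi s/2)$. By Lemma \ref{le.app}, $A(x,s,\cdot)$ then has no zero on the circle
\[
|\la|=\pi^2\big(p+\tfrac12\re s\big)^2/|x-a|^2,
\]
for all $s\in\mathcal S$ and all complex $x$ near $[(a+b)/2,b]$. Take $p$ so large that these circles enclose $[0,\Lambda]$. Let $\mu_j$ be the enclosed zeros of $A(x,s,\cdot)$, with multiplicity, and set
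\[
\Pi(x,s):=\prod_jB(x,s,\mu_j).
\]
The power sums of the numbers $B(x,s,\mu_j)$ are contour integrals, so $\Pi$ is holomorphic.

The product $\Pi(x,\frac12+\nu)\Pi(x,\frac12-\nu)$ is even in $\nu$. With $\nu^2=\frac14-\Ri(x)$, it is therefore a holomorphic function of $x$ near $[(a+b)/2,b]$. It equals $1$ at $x=b$, and it vanishes at the critical level of every neutral mode. So there are finitely many such levels. Each carries at most two values of $s$ and finitely many eigenvalues in $(0,\Lambda)$.
\end{proof}

We must also exclude the possibility that unstable eigenvalues are created at the endpoints of the range of $U$.

\begin{lemma}\label{le.wall}
For every $\Lambda>0$ there are neighborhoods of $U_a$ and $U_b$ that contain no unstable eigenvalue for any $\la\in(0,\Lambda]$ and $t\in[0,1]$.
\end{lemma}
\begin{proof}
By reflection it suffices to treat $U_b$. Suppose that $D(x,\la)=0$ along a sequence of parameters $(x,\la,t)$ with $\im U(x)>0$ and $\ell:=|x-b|\to0$. By Theorem \ref{th.MH}, the segment $[U_a,U_b]$ subtends an angle of at least $\pi/2$ at $c=U(x)$. Hence
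\[
\theta:=\im T\in[-\pi,-\pi/2],\qquad\re T=\log(1/\ell)+O(1).
\]
The real number $\nu_0^2:=\frac14-\Ri(b)-t$ ranges over a compact subset of $(-\infty,\frac14)$. So there is $\vartheta\in(0,\frac12)$ such that $\nu^{-1}\sinh\nu T$ and $\cosh\nu T$ are $O(\ell^{-\vartheta})$ for $\nu^2$ in a fixed complex neighborhood of that set. By Cauchy's estimate, their derivatives with respect to $\nu^2$ obey the same bound on a smaller neighborhood. Since $\nu^2-\nu_0^2=O(\ell)$, formula \eqref{DE} gives
\begin{equation}\label{eS}
e_0S_0+e_1S_1=O(\ell^{1-\vartheta}),\qquad S_0:=\frac{\sinh\nu_0T}{\nu_0},\quad S_1:=\cosh\nu_0T,
\end{equation}
where $e_j:=E_j(b,\nu_0^2,\la)$ is real. Because $B=1$ at $x=b$, Lemma \ref{le.AB}(1) and compactness show that $|e_0|+|e_1|$ is bounded away from zero.

Multiply \eqref{eS} by $\overline{S_1}$ and by $\overline{S_0}$, and take imaginary parts. We obtain $\im(S_0\overline{S_1})=O(\ell^{1-2\vartheta})\to0$. On the other hand, since $\nu_0^2$ is real,
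\[
\im(S_0\overline{S_1})=\frac{\sinh\big(\nu_0(T-\overline T)\big)}{2i\nu_0}=\frac{\sin(2\nu_0\theta)}{2\nu_0},
\]
which is read as $\theta$ when $\nu_0=0$. This is bounded away from zero, because $\pi/2\le|\theta|\le\pi$ and $\nu_0^2\le\frac14-\Ri(b)<\frac14$. We have reached a contradiction.
\end{proof}

\subsection{Stability and instability in a channel}
\begin{theorem}\label{th.count}
Suppose that $(H_1)$ holds and $N^2>0$ on $[a,b]$. Then the flow has finitely many neutral modes $P_j=(x_j,s_j,\la_j)$, and the following hold.
\begin{enumerate}
\item {\rm(Exact count)} For every $k>0$ with $k^2\notin\{\la_j\}$,
\begin{equation}\label{count}
\mathcal N(k)=\sum_{j:\ \la_j>k^2}\ind P_j .
\end{equation}
\item {\rm(Criterion)} The flow is unstable if and only if $\ind P_j\ne0$ for some $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{le.finite} the neutral modes are finite in number, and hence isolated. If $\Ri\equiv1/4$, all indices vanish and the flow is stable. So assume $\Ri\not\equiv1/4$.

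1. Take $\Lambda>k^2$ as in Lemma \ref{le.finite}, and let
\[
\mathcal Q:=\{c:\ U_a+\delta\le\re c\le U_b-\delta,\ \ 0\le\im c\le U_b-U_a\}.
\]
By \eqref{Phi}, $\Phi$ is continuous on $\mathcal Q$, jointly with $\la\in[k^2,\Lambda]$ and $t\in[0,1]$. Let $\delta$ be small. By Theorem \ref{th.MH} and Lemma \ref{le.wall}, all unstable eigenvalues for these parameters lie in the interior of $\mathcal Q$. Since $A=1$ at $x=a$ and $B=1$ at $x=b$, Lemma \ref{le.real} shows that all zeros in $(U_a,U_b)$ lie in the interior of the bottom side of $\mathcal Q$.

At $\la=\Lambda$ there is no zero on the bottom side for any $t$, by Lemmas \ref{le.real} and \ref{le.finite}. So the winding number of $\Phi(\cdot,\Lambda)$ along $\partial\mathcal Q$ does not depend on $t$. At $t=1$ it is zero by Theorem \ref{th.MH}.

Now set $t=0$. On $\partial\mathcal Q\times[k^2,\Lambda]$, the function $\Phi$ vanishes only in the interior of the face $[U_a+\delta,U_b-\delta]\times[k^2,\Lambda]$. Hence the winding number at $\la=k^2$ minus that at $\la=\Lambda$ equals the counterclockwise winding number around this face in the $(\re c,\la)$-plane. By the argument principle the difference is $\mathcal N(k)$. By \eqref{Phi}, Lemma \ref{le.real} and Theorem \ref{th.local}, the winding number around the face is the sum in \eqref{count}.

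2. A nonzero index gives instability by Theorem \ref{th.local}. Conversely, by Hurwitz's theorem an unstable eigenvalue persists under small changes of $k$. We may therefore assume $k^2\notin\{\la_j\}$ and apply \eqref{count}.
\end{proof}

\subsection{Stability and instability under strong stratification}
In this subsection $U$ is as in $(H_1)$, and $\beta\ge0$ is real-analytic on $[a,b]$ with $\beta\not\equiv0$. We write $X\asymp Y$ when $X/Y$ lies between two positive constants.

\begin{theorem}\label{th.conv}
Suppose that $\beta(y_0)=0$ for some $y_0\in(a,b)$, and fix $\tau\ge0$. For all sufficiently large $J$, the flow with $N^2=\tau(U')^2+J\beta$ is unstable if and only if $\tau<1/4$.
\end{theorem}
\begin{proof}
By Theorem \ref{th.MH} we only need to consider $\tau<1/4$. All constants below are independent of $J$. Put $d:=|y-y_0|$. There are an integer $p\ge1$ and a small $r>0$ such that $\beta\asymp d^{2p}$ for $0<d\le r$. Set
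\[
\delta:=\eta J^{-1/(2p)},\qquad x_1:=y_0+\delta,\qquad x_2:=y_0+2\delta,
\]
where $\eta>0$ is so small that $\Ri\le\frac12(\tau+\frac14)$ for $d\le3\delta$. We work on the sheet $s>1/2$ over $[x_1,x_2]$. Let $Z^a(x,\la)$ and $Z^b(x,\la)$ be the numbers of eigenvalues $\la^a_m$ and $\la^b_n$ that exceed $\la$. They are the numbers of zeros of $f$ in $(a,x)$ and $(x,b)$.

1. \emph{Comparison.} Let $\la\ge0$. For $d\le3\delta$ and large $J$, we have
\[
\frac{N^2}{W^2}-\frac{U''}{W}-\la\le\frac1{4(y-x)^2}.
\]
By Sturm comparison with $|y-x|^{1/2}$, $f$ has at most one zero on each side of $x$ in this region.

For $y\ge y_0+3\delta$, the function $F=W^{s-1}f$ satisfies
\begin{equation}\label{Feq}
(W^2F')'+MF=0,\qquad M:=N^2-\la W^2 .
\end{equation}
If $x$ increases and $\la\ge0$ decreases, then $W^2$ decreases and $M$ does not decrease. By the Sturm--Picone theorem, the number of zeros in any fixed subinterval then drops by at most one.

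2. \emph{Counting zeros.} Let $E:=[y_0+3\delta,y_0+r]$ if $p=1$, and $E:=[y_0+r/2,y_0+r]$ if $p\ge2$. On $E$ we have $W\asymp d$. Fix $\kappa>0$, independent of $J$, with $\kappa W^2\le\beta/2$ on $E$, and put $\la_*:=\kappa J$. For $0\le\la\le\la_*$ we have on $E$
\[
M\asymp N^2\asymp Jd^{2p},\qquad\omega_{x,\la}:=\sqrt M/W\asymp\sqrt J\,d^{p-1}.
\]
For $j=1,2$, the $j$-th $y$-derivatives of $M$ and $W$ are $O(Md^{-j})$ and $O(Wd^{-j})$.

Apply the Liouville transformation $\zeta=\int\omega\,dy$, $V=gF$, $g=(W^2M)^{1/4}$. Equation \eqref{Feq} becomes $V_{\zeta\zeta}+(1-g_{\zeta\zeta}/g)V=0$, and
\[
\int|g_{\zeta\zeta}/g|\,d\zeta\le C\int_E\frac{dy}{\omega d^2}\le C.
\]
The equation for the Pr\"ufer angle now shows that $F$ has $\pi^{-1}\int_E\omega\,dy+O(1)$ zeros in $E$. Together with part 1, this gives
\begin{equation}\label{gain}
Z^b(x',\la')-Z^b(x,\la)\ge\frac1\pi\int_E(\omega_{x',\la'}-\omega_{x,\la})\,dy-C
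\end{equation}
whenever $x_1\le x\le x'\le x_2$ and $0\le\la'\le\la\le\la_*$.

On $E$ we have
\[
\partial_x\omega=\frac{N^2U'(x)}{\omega W^3}\asymp\sqrt J\,d^{p-2},\qquad-\partial_\la\omega=\frac1{2\omega}.
\]
Moving $x$ from $x_1$ to $x_2$ therefore increases $\int_E\omega\,dy$ by an amount of order $\delta\sqrt J\int_Ed^{p-2}dy$. This is of order $\log J$ if $p=1$, and of order $J^{1/2-1/(2p)}$ if $p\ge2$. Moving $\la$ from $\la_*$ to $0$ increases the integral by an amount of order $\sqrt J$. For large $J$, \eqref{gain} thus yields
\begin{equation}\label{Zb}
Z^b(x_2,\la_*)>Z^b(x_1,\la_*),\qquad Z^b(x,0)>Z^b(x_1,\la_*)\quad(x_1\le x\le x_2).
\end{equation}
Below $y_0-3\delta$, $|W|$ increases with $x$. The same argument there gives
\begin{equation}\label{Za}
Z^a(x_1,\la_*)>Z^a(x_2,\la_*).
\end{equation}

3. \emph{A crossing.} Let $m:=Z^a(x_1,\la_*)\ge1$ and $n:=Z^b(x_1,\la_*)+1$. By \eqref{Zb} and \eqref{Za},
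\[
\la^a_m>\la_*\ge\la^b_n\ \text{ at }x_1,\qquad\la^a_m\le\la_*<\la^b_n\ \text{ at }x_2,\qquad\la^b_n>0\ \text{ on }[x_1,x_2].
\]
The analytic function $\la^a_m-\la^b_n$ therefore changes from positive to negative at an isolated zero. This zero is a neutral mode of index $-1$, and Theorem \ref{th.local} applies.
\end{proof}

\begin{theorem}\label{th.class}
Let $N^2=J\beta$, and consider the conditions
\begin{equation}\label{S}
\beta>0\ \text{ in }(a,b),\qquad\limsup_{y\to a+}\frac{(y-a)U''}{\beta}<\infty,\qquad\limsup_{y\to b-}\frac{(y-b)U''}{\beta}<\infty.
\end{equation}
\begin{enumerate}
\item {\rm(Stabilization)} If all three conditions hold, the flow is stable for all large $J$.
\item {\rm(Persistent instability)} If one of them fails, the flow is unstable for all large $J$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. We use the sign argument of \cite[Criterion 2]{HM}. Suppose that $\beta$ vanishes at $b$, to order $p$. On a fixed interval $[b-r,b)$ we have $-\Ri'\asymp J(b-y)^{p-1}$ and, by \eqref{S}, $-U''\le C(b-y)^{p-1}$. For large $J$ it follows from \eqref{feq} that $G\le0$ whenever $b-r\le x<y<b$ and $0<s<1$. Hence $q^b\le0$ for these $x$. By reflection, $q^a\le0$ for $x\le a+r$ if $\beta(a)=0$. At all other levels $\Ri>1/4$ for large $J$.

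These facts remain true on every shorter channel $[a+\ep,b-\ep]$, which therefore carries no neutral mode. Since $N^2>0$ on that channel, Theorem \ref{th.count} shows that it is stable. By Hurwitz's theorem, an unstable eigenvalue on $[a,b]$ would persist for small $\ep$. So there is none.

2. By Theorem \ref{th.conv} and reflection, we may assume that $\beta>0$ in $(a,b)$ and that the condition at $b$ fails. By analyticity, near $b$,
\[
-U''\asymp(b-y)^j,\qquad\beta\asymp(b-y)^p,\qquad p\ge j+2.
\]
For large $J$, the component $[x_1,b]$ of $\{\Ri\le1/4\}$ lies in the upper half of the channel. Apply \eqref{test} for $q^a$ with a fixed $\chi\not\equiv0$ supported in the lower half. For large $J$ this gives $\la^a_1>0$ on $\Gamma$ over $[x_1,b)$.

Fix such a $J$, on which constants may now depend. By Corollary \ref{cor.sign}, it suffices to show that $\Sigma(x)=1$ when $\ell:=b-x$ is small.

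On the sheet $s>1/2$, continuity gives $f(\cdot\,;x,s,0)>0$ on $[x,b]$ for small $\ell$. Hence $\la^b_1\le0<\la^a_1$.

On the sheet $s<1/2$ we have $s\asymp\ell^p$. Near $b$, the first term of $G$ is $O(\max\{b-y,\ell\}^{p-1})$, while the second term is positive and $\asymp(b-y)^j$. So $G\ge0$ on $[b-r,x]$ for a fixed small $r$. Since $W<0$ on $(a,x)$, the potential $U'G/W$ is bounded above there uniformly as $\ell\to0$. Thus $\la^a_1\le C$.

On $[x,x+\ell/2]$ we have $G\asymp\ell^j$. Take $f=(1-2(y-x)/\ell)_+$. The weight $w$ is bounded, and $w\asymp1$ for $\ell/8\le y-x\le\ell/4$ because $\ell^{2s}\to1$. By \eqref{parts},
\[
q^b[f]\ge C^{-1}\ell^{j-p}-C\ell^{-1},\qquad\int_x^bwf^2dy\le C\ell .
\]
Since $j-p\le-2$, we get $\la^b_1\to\infty$ as $\ell\to0$. Hence $\Sigma(x)=1$ for small $\ell$.
\end{proof}

\subsection{Instability of free shear layers}
\begin{theorem}\label{th.free}
Every flow satisfying $(H_2)$ is unstable. More precisely, there is $x_0$ with $\Ri\le1/4$ on $[x_0,\infty)$ such that $U(x_0)$ is a limit of unstable eigenvalues.
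\end{theorem}
\begin{proof}
Use \eqref{test} with $\chi=e^{-\eta|y|}$, and note that $\int W^2\chi'^2\le(U_b-U_a)^2\eta$. Taking $\eta$ small shows that $\la^a_1$ and $\la^b_1$ exist and are positive at every point of $\Gamma$. For $x\ge0$ one fixed $\eta$ works for $q^a$. Hence $\la^a_1$ is bounded away from zero on $\Gamma\cap\{x\ge0\}$.

Since $|U''|\le CU'$, we have $|W|\ge C^{-1}U'(y)\min\{1,|y-x|\}$. Together with $\Ri,\Ri'\to0$, this gives
\begin{equation}\label{Glim}
\sup\big\{|G-(1-s)\gamma_+|:\ x,y\ge Y,\ 0<s<1\big\}\to0\quad\text{as }Y\to\infty.
\end{equation}

Let $x\to\infty$ on the sheet $s>1/2$. Then $s\to1$, so $\ep:=\sup_{y\ge x}|G|\to0$. Once $\ep\le1$, \eqref{parts} gives
\[
q^b[f]\le2\ep\int w|ff'|-\int wf'^2\le\ep\int wf^2.
\]
Thus $\la^b_1\to0$, and $\la^a_1>\la^b_1$ for large $x$.

Let $x\to\infty$ on the sheet $s<1/2$. Then $s\to0$. By \eqref{Glim} there is $Y$ such that $G\ge\gamma_+/2$ for $y\ge Y$ and large $x$. The potential $U'G/W$ is then negative on $[Y,x)$ and uniformly bounded on $(-\infty,Y]$, so $\la^a_1\le C$. Taking $f=e^{-(y-x)}$ in \eqref{parts}, we get
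\[
\la^b_1\ge\frac{\gamma_+}{2s}-1\longrightarrow\infty.
\]

Hence $\Sigma=1$ near $+\infty$. Reflection exchanges $\la^a_1$ and $\la^b_1$, so $\Sigma=-1$ near $-\infty$. The component of $\{\Ri\le1/4\}$ that contains all large $x$ is either $\mathbb R$ or a half-line $[x_1,\infty)$. In the second case, analyticity gives $\Ri>1/4$ immediately to the left of $x_1$. In both cases Corollary \ref{cor.sign} and Theorem \ref{th.local} give the conclusion.
\end{proof}

\section{Applications}
\subsection{Hazel's model}
\begin{corollary}\label{cor.Hazel}
Consider the flow \eqref{Hazel}.
\begin{enumerate}
\item If $R>2$, it is unstable for every $J>0$. For every $J>1/4$, it has a pair of counter-propagating unstable modes $c$, $-\bar c$ with $\re c>0$ at some wavenumber.
\item If $0<R\le2$, it is stable for every $J\ge1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $U''/U'=-2\tanh y$ and $\Ri=J\cosh^4y/\cosh^2(Ry)$. For $R>2$, hypothesis $(H_2)$ holds and Theorem \ref{th.free} applies. If $J=\Ri(0)>1/4$, the level $x_0$ in that theorem is positive, so $U(x_0)>0$. The mode $-\bar c$ is obtained by reflection. For $R\le2$ we have $\cosh(Ry)\le2\cosh^2y$, so $\Ri\ge J/4$ and Theorem \ref{th.MH} applies.
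\end{proof}

\subsection{Symmetric channel flows}
For symmetric profiles the eigenvalue curves cross at the center of the channel. A single test function then suffices to prove instability.

\begin{corollary}\label{cor.sym}
Suppose that $(H_1)$ holds on $[-b,b]$, that $U$ is odd, that $N^2$ is even and positive, and that $\Ri(0)<1/4$. If some Lipschitz function $\chi$ with $\chi(b)=0$ satisfies
\[
\int_0^b(N^2\chi^2-U^2\chi'^2)\,dy>0,
\]
then the flow is unstable.
\end{corollary}
\begin{proof}
By reflection, $\la^a_1-\la^b_1$ is odd in $x$ along each sheet near $x=0$. By \eqref{test}, $\la^b_1>0$ at $x=0$. So each sheet carries a neutral mode with critical level $0$. It is isolated by Lemma \ref{le.finite}, and oddness makes its index $\pm1$.
\end{proof}

For example, take Couette flow $U=y$ on $[-1,1]$ with $N^2=\tau+Jy^2$, where $0<\tau<1/4$ and $J>0$. For $\chi=1-y$ the integral equals $(10\tau+J-10)/30$, so the flow is unstable when $J>10(1-\tau)$. This includes the case $\tau=0.1$, $J=10$, found to be unstable numerically in \cite{HM}. The same $\chi$ proves the instability of their example $U=\tanh10y$, $N^2=22$.

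\section{Concluding remarks}
For analytic monotone channel flows with $N^2>0$, formula \eqref{count} reduces the stability problem at all wavenumbers to the ordering of two self-adjoint spectra along $\Gamma$. We close with three remarks on the scope of the results.
\begin{enumerate}
\item Theorem \ref{th.conv} with $\beta=(y-y_0)^2$ shows that, for any velocity profile satisfying $(H_1)$, the Miles--Howard constant cannot be lowered. This applies also to profiles without inflection points.
\item Analyticity is used to construct $D$ and to isolate the neutral modes. Each unstable channel flow obtained here remains unstable under small perturbations of $(U,N^2)$ in $C^2\times C^0$, by Hurwitz's theorem. We do not prove the exact count for non-analytic or non-monotone profiles, for $N^2$ with zeros, or on the whole line. In the last case the modes with $c=U_a,U_b$ studied in \cite{A2} should contribute additional terms.
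\item All statements concern spectral stability, and the degree argument gives no growth rate. For Hazel's model we have not excluded propagating unstable modes when $R\le2$ and $J<1$.
\end{enumerate}

\section{Appendix}
\begin{lemma}\label{le.app}
Suppose that $(H_1)$ holds, and let $\mathcal S\subset\{\re s>0\}$ be compact. Write $\la=-\omega^2/(x-a)^2$ with $\re\omega\ge0$. As $|\omega|\to\infty$,
\[
\omega^sA(x,s,\la)=K(x,s)\Big[\cos\Big(\omega-\frac{\pi s}2\Big)+o\big(e^{|\im\omega|}\big)\Big],
\]
uniformly for $s\in\mathcal S$ and $x$ in a complex neighborhood of $[(a+b)/2,b]$. Here $K$ is continuous and nonvanishing.
\end{lemma}
\begin{proof}
Put $y=x+(a-x)\xi$ with $0\le\xi\le1$. If the neighborhood is thin, the quotient $W/(U'(x)(y-x))$ stays in a compact subset of the right half-plane. Define
\[
g(\xi):=\Big(\frac{W}{U'(x)(y-x)}\Big)^sf,\qquad\psi:=\xi^sg.
\]
Then $\psi$ is a constant multiple of $W^sf$. By \eqref{shift},
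\begin{equation}\label{psi}
\psi''+\Big(\omega^2+\frac{s(1-s)}{\xi^2}+\frac{q(\xi)}\xi\Big)\psi=0,
\end{equation}
where $q$ is uniformly bounded and independent of $\omega$. Equivalently,
\[
g'(\xi)=-\int_0^1u^{2s-1}\big(\omega^2u\xi+q(u\xi)\big)g(u\xi)\,du,\qquad g(0)=1.
\]
For $q=0$ the solution is
\[
g_0=\Gamma(s+\tfrac12)(\omega\xi/2)^{1/2-s}J_{s-1/2}(\omega\xi),
\]
where in this proof $\Gamma$ and $J$ denote the gamma and Bessel functions. Fix $L\ge1$. On $[0,L/|\omega|]$, Gronwall's inequality in the variable $|\omega|\xi$ shows that $g-g_0$ and $(g'-g_0')/\omega$ are $O_L(1/|\omega|)$.

Let $\Psi:=\omega^s\psi/K_s$, where $K_s:=2^s\Gamma(s+\frac12)/\sqrt\pi$. By Hankel's expansion of the Bessel function \cite{O}, at $\xi=L/|\omega|$ the pair $(\Psi,\Psi'/\omega)$ differs from the corresponding pair for $\cos(\omega\xi-\pi s/2)$ by at most
\begin{equation}\label{err}
\big(C/L+O_L(1/|\omega|)\big)e^{|\im\omega|\xi}.
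\end{equation}
The last two coefficients in \eqref{psi} satisfy
\[
\frac1{|\omega|}\int_{L/|\omega|}^1\Big|\frac{s(1-s)}{\xi^2}+\frac q\xi\Big|\,d\xi\le\frac CL.
\]
Variation of constants and Gronwall's inequality therefore propagate the bound \eqref{err} to $\xi=1$, with a larger $C$ independent of $L$. Let $|\omega|\to\infty$ and then $L\to\infty$. Since $\psi(1)$ equals $A$ times a continuous nonvanishing function of $(x,s)$, the lemma follows.
\end{proof}

\end{document}
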